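\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\def\proof{\noindent{\bf Proof.\ }}
\def\qed{~~\vrule height8pt width4pt depth0pt\medskip}
\def\ex{{\bf E}}
\def\pr{{\bf P}}
\def\dv{{\bf d}}
\def\ii{{\rm i}}
\def\eps{\epsilon}
\def\T{{\mathbb T}}
\def\D{{\mathcal D}}
\def\tr{\operatorname{tr}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title{Induced subgraphs in random graphs with given degrees,\\ up to the square-root threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\dv$ be a degree sequence with maximum degree $\Delta$, let $S$ be a set of vertices, and let $M_R$ be the sum of the degrees outside $S$. We give an asymptotic formula for the probability that a uniformly random graph with degree sequence $\dv$ induces a prescribed graph on $S$, assuming only that $\Delta^2\le(1-\delta)M_R$ for a fixed $\delta>0$. The constant $1$ is best possible. For random $d$-regular graphs the condition reads $d\le(1-\delta)(n-|S|)$. The underlying enumeration theorem also counts graphs and bipartite graphs with arbitrarily irregular degrees in this range.
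\end{abstract}

\section{Introduction}

Let $G$ be chosen uniformly from the graphs on $[n]$ with degree sequence $\dv=(d_1,\ldots,d_n)$, and let $G_S$ be its subgraph induced by $S$. Gao, Su and Wormald~\cite{GSW} estimated $\pr(G_S=H)$, for graphs $H$ of essentially any size, by reducing it to the following counting problem.

Partition $[n]$ into $L$ and $R$. A {\em B-graph} is a graph in which $L$ is independent. A pair of vertices is {\em mixed} if it meets both parts and {\em pure} if it lies in $R$. Let $g(L,R,\dv)$ be the number of B-graphs with degree sequence $\dv$. If $\dv'$ is obtained from $\dv$ by subtracting the degrees of $H$, then
\begin{equation}\label{reduction}
\pr(G_S=H)=\frac{g(S,[n]\setminus S,\dv')}{g(\emptyset,[n],\dv)}.
\end{equation}
Write $\Delta=\max d_i$, $M_L=\sum_{i\in L}d_i$, $M_R=\sum_{j\in R}d_j$ and $M=M_L+M_R$. Every B-graph has $t=(M_R-M_L)/2$ pure edges, so we assume that $t$ is a nonnegative integer. The case $L=\emptyset$ is the enumeration of graphs, and the case $t=0$ is that of bipartite graphs. The main theorem of~\cite{GSW} is as follows.

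\begin{thm}[Gao, Su and Wormald]\label{t:GSW}
If $\Delta^4=o(M)$, then
$$
g(L,R,\dv)=\frac{M_R!}{2^t\,t!\prod_i d_i!}\exp\big(-\mu_0-\mu_0^2-\mu_1+O(\Delta^4/M)\big),
$$
where $\mu_0=tM_R^{-2}\sum_{R}d_j(d_j-1)$ and $\mu_1=\frac12M_R^{-2}\sum_Ld_i(d_i-1)\sum_Rd_j(d_j-1)$.
\end{thm}

More is known in the two extreme cases. McKay and Wormald~\cite{MW91} counted graphs with $\Delta^3=o(M)$, and Greenhill, McKay and Wang~\cite{GMW} obtained the bipartite analogue. Gao and Wormald~\cite{GW} treated sparse heavy-tailed sequences. Near-regular sequences of larger density were handled by McKay and Wormald~\cite{MW90} and by Liebenau and Wormald~\cite{LW1,LW2}, and irregular sequences with all degrees of order $n$ by Barvinok and Hartigan~\cite{BH}. For subgraph probabilities and forbidden edges, see~\cite{GO,GHIM,LMT,M}.

The strongest result known to us that applies to B-graphs beyond Theorem~\ref{t:GSW} is that of Isaev and McKay~\cite{IM}. They count the factors of a dense host graph to any polynomial precision. For B-graphs, their hypotheses require that all degrees be within a constant factor of each other, that they be at least a power of $n$, and that a positive proportion of the edges be pure. Even for $L=\emptyset$, general sequences with $\Delta$ between $M^{1/3}$ and $M^{1/2}$ appear not to have been counted; see also~\cite{Me}.

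In this paper we find $g(L,R,\dv)$ asymptotically whenever $\Delta^2\le(1-\delta)M_R$. There is no condition on the minimum degree, on the spread of the degrees, or on $t$. For instance, $L=\emptyset$ with $d_i=n^{3/4}i^{-1/4}+O(1)$ is covered. No condition of the form $\Delta^2\le M_R$ can suffice, since there is no graph on $\Delta$ vertices with all degrees equal to $\Delta$.

We start from Cauchy's integral at the maximum entropy point, as in~\cite{MW90,BH,IM}. When there are many small degrees this integral has a great deal of cancellation. We deal with it by introducing a Gaussian field which makes the integral a product over the vertices. Such Hubbard--Stratonovich representations were used in graph counting by Kawamoto~\cite{K}, Evnin and Horinouchi~\cite{EH}, and Caizergues and de Panafieu~\cite{CP}; de Panafieu~\cite{dP} applied Laplace's method to one for regular graphs of fixed degree. Here the field has infinite dimension, and most of the work lies in truncating it. The resulting formula resembles the Bethe approximation with a determinant correction~\cite{MT}.

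Section~\ref{s:results} contains the main theorem and its applications. In Section~\ref{s:basic} we estimate the maximum entropy weights and the contribution of one vertex. In Section~\ref{s:field} we construct and truncate the field, and in Section~\ref{s:synthesis} we complete the proof.

\section{Main results}\label{s:results}

Vertices of degree $0$ do not affect $g(L,R,\dv)$, and we delete them. We seek {\em weights} $x_1,\ldots,x_n>0$ and $x_0\ge0$ such that the numbers $\lambda_{ij}$ defined by
\begin{equation}\label{weights}
\frac{\lambda_{ij}}{1-\lambda_{ij}}=\begin{cases}x_ix_j&\text{if $ij$ is mixed,}\\ x_0x_ix_j&\text{if $ij$ is pure,}\\ 0&\text{otherwise}\end{cases}
\qquad\text{satisfy}\qquad \sum_{j\ne i}\lambda_{ij}=d_i\quad(i\in[n]).
\end{equation}
If weights exist, the $\lambda_{ij}$ are unique, because they maximise a strictly concave function, the entropy, subject to these linear constraints.

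Form a random B-graph by including each pair $ij$ independently with probability $\lambda_{ij}$. Let $Y_i$ be the degree of $i$, let $Y_0$ be the number of pure edges, and put $d_0=t$. Then $\ex Y_a=d_a$ for $0\le a\le n$. Let
$$
q_a=\pr(Y_a=d_a),\qquad v_a=\operatorname{Var}Y_a,
$$
and let $Q$ be the covariance matrix of $(Y_1,\ldots,Y_n)$. Each $q_a$ is a coefficient of an explicit polynomial in one variable. With $\sigma_{ij}=\lambda_{ij}(1-\lambda_{ij})$, define
\begin{gather*}
\bar\lambda_i=\frac1{v_i}\sum_{j\ne i}\sigma_{ij}\lambda_{ij},\qquad
\beta_{ij}=\frac{\lambda_{ij}-\bar\lambda_i}{v_i},\qquad
\ell_i=\sum_{j\ne i}\sigma_{ij}\beta_{ji},\\
\Theta=\sum_{i<j}\Big(\sigma_{ij}\beta_{ij}\beta_{ji}-\frac{\sigma_{ij}^2}{2v_iv_j}\Big),\qquad
\Pi=\prod_{i<j}\lambda_{ij}^{-\lambda_{ij}}(1-\lambda_{ij})^{\lambda_{ij}-1},\qquad g_0=\Pi\prod_{a=0}^nq_a,
\end{gather*}
where $0^0=1$. Finally, let
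\begin{equation}\label{ghat}
\hat g(L,R,\dv)=g_0\,\sqrt{\frac{8\pi v_0v_1\cdots v_n}{\det Q}}\;\exp\Big(\Theta-\tfrac12\ell^TQ^{-1}\ell\Big).
\end{equation}
When $t=0$, we interpret (\ref{ghat}) by replacing $4v_0$ with $1$ and deleting the last row and column of $Q$ and the last entry of $\ell$.

The following theorem is proved in Section~\ref{s:synthesis}.

\begin{thm}\label{t:main}
Fix $\delta>0$, and suppose that either
\begin{description}
\item{(a)} $\Delta^2\le(1-\delta)M_R$, or
\item{(b)} $\Delta^2\le M/\delta$ and (\ref{weights}) has a solution with all $\lambda_{ij}\le1-\delta$.
\end{description}
Then weights exist for large $M$, and uniformly over all $L$ and $\dv$ as $M\to\infty$,
$$
g(L,R,\dv)=\big(1+O(M^{-1/2})\big)\,\hat g(L,R,\dv).
$$
\end{thm}

We make no claim when $\delta\to0$. In particular, the theorem does not contain those cases of~\cite{GMW,GW} in which $\Delta/\sqrt M\to\infty$. The error term is also larger than that of~\cite{IM} where that result applies, and larger than that of Theorem~\ref{t:GSW} when $\Delta=o(M^{1/8})$.

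For sparse sequences the determinant can be evaluated. We prove this at the end of Section~\ref{s:synthesis}.

\begin{cor}\label{c:sparse}
If $\Delta^2=o(M)$ and $\rho=M_L/M_R$, then
$$
g(L,R,\dv)=g_0\sqrt{2\pi M_R}\,\exp\Big(\frac14-\frac\rho2-\frac{\rho^2}4+O\Big(\frac{\Delta^2}M+\frac1{\sqrt M}\Big)\Big).
$$
\end{cor}

We turn to induced subgraphs.

\begin{cor}\label{c:induced}
Fix $\delta>0$. Let $S\subset[n]$ and $R=[n]\setminus S$, let $M$ be even, and suppose that $\Delta^2\le(1-\delta)M_R$. Let $H$ be any graph on $S$ and define $\dv'$ as in (\ref{reduction}). If $\dv'$ has a negative entry or $\sum_{i\in S}d_i'>M_R$, then $\pr(G_S=H)=0$. Otherwise, as $M_R\to\infty$,
$$
\pr(G_S=H)=\big(1+O(M_R^{-1/2})\big)\frac{\hat g(S,R,\dv')}{\hat g(\emptyset,[n],\dv)}.
$$
\end{cor}
\proof The first assertion is clear. In the remaining case, both counts in (\ref{reduction}) satisfy condition (a) of Theorem~\ref{t:main}.\qed

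For $d$-regular graphs and $|S|=s$, the condition is $d\le(1-\delta)(n-s)$, in place of $d=o((n-s)^{1/3})$ in~\cite{GSW}. A nonempty $S$ cannot be independent if $d>n-s$ or $s>n/2$. In essentially all other cases we obtain an explicit formula. Put $r=n-s$, $t=d(r-s)/2$, and
$$
\lambda_1=\frac dr,\quad \lambda_2=\frac t{\binom r2},\quad \sigma_k=\lambda_k(1-\lambda_k),\quad v=s\sigma_1+(r-1)\sigma_2,\quad w=\frac{s\sigma_1}v,\quad y=\frac{r(\lambda_1-\lambda_2)^2}{v}.
$$
Let $q$ be the probability that independent ${\rm Bin}(s,\lambda_1)$ and ${\rm Bin}(r-1,\lambda_2)$ variables have sum $d$, and let
$$
f(s)=\binom{\binom r2}{t}\binom rd^sq^r\sqrt{2\pi rv}\,\exp\Big(\frac14-\frac w2-\frac{w^2}4-\frac{yw(1-w)}2\Big).
$$

\begin{cor}\label{c:indep}
Fix $\delta>0$. If $dn$ is even, $s\le n/2$ and $1\le d\le(1-\delta)(n-s)$, then a given set of $s$ vertices is independent in a random $d$-regular graph with probability
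$\big(1+O((dn)^{-1/2})\big)f(s)/f(0)$.
\end{cor}
\proof The solution of (\ref{weights}) is $\lambda_1$ on mixed pairs and $\lambda_2$ on pure pairs, so $g_0$ is the product of the first three factors of $f(s)$. We have $\beta_{ij}=0$ for $i\in L$. For $j\in R$, the value of $v\beta_{ji}$ is $(1-w)(\lambda_1-\lambda_2)$ if $i\in L$ and $-w(\lambda_1-\lambda_2)$ if $i\in R$. Hence
$$
\Theta=\tfrac12yw^2(1-w)-\tfrac12w-\tfrac14(1-w)^2+O(1/n).
$$
Suppose that $t\ge1$. Decomposing into vectors that are constant on each part and vectors that sum to zero on each part, we find
$$
\frac{\det Q}{v_1\cdots v_n}=2(1-w)\Big(1-\frac{1-w}{r-1}\Big)^{r-1},\qquad \ell^TQ^{-1}\ell=yw(1-w^2).
$$
Also $v_0=rv(1-w)/2$. If $t=0$, then $w=1$, $\ell=0$, and the reduced determinant is $v_1\cdots v_n/(rv)$ by the matrix-tree theorem. In both cases $\hat g=(1+O(1/n))f(s)$, and Corollary~\ref{c:induced} applies.\qed

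\section{The basic estimates}\label{s:basic}

Put $N=\sqrt{M_R}$ and $X_L=\sum_{i\in L}x_i$. The indices $i,j,k$ of vertices range over $[n]$, while $a$ may also be $0$. If $t=0$, then $x_0=0$; in that case we set the variable $z_0$ below to $0$ and omit the index $0$ from all sums, products and integrals. The letters $c$ and $C$ denote positive constants, which depend on $\delta$ and may change from line to line. We assume throughout that $N$ is large.

\begin{lemma}\label{l:weights}
Condition (a) implies condition (b) with $\delta/2$ in place of $\delta$. Under (b), the weights can be scaled so that $\sum_{j\in R}x_j=N$, and then
$$
x_a=O(1),\qquad v_i\asymp d_i\asymp Nx_i,\qquad v_0\asymp t\asymp N^2x_0,\qquad X_L+Nx_0\asymp N.
$$
\end{lemma}
\proof Assume (a). For $j\in R$ let $f_j=d_j/M_R$ and $\eps_j=(f_j-\bar\eps)/(1-2f_j)$, where $\bar\eps$ solves the linear equation $\bar\eps=\sum_Rf_j\eps_j$. Then $\eps_j=O(\Delta/M)$ and $\sum_{k\in R\setminus\{j\}}(1+\eps_j+\eps_k)f_k=1$. Assign the value $d_id_j/M_R$ to a mixed pair $ij$, and $2t(1+\eps_j+\eps_k)f_jf_k$ to a pure pair $jk$. The values at each vertex $i$ sum to $d_i$. They lie in $(0,1)$, except that the pure pairs receive $0$ when $t=0$, and then we discard those pairs. The entropy is therefore maximised at an interior point, and Lagrange multipliers give the weights.

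Let $y_i=x_i$ on $L$ and $y_i=x_0x_i$ on $R$. For $i\in[n]$ and $j\in R$ we have $\lambda_{ij}=y_ix_j/(1+y_ix_j)$, and we use this to define $\lambda_{jj}$ as well. Let $i^*$ maximise $y_i$ and let $j^*\in R$ maximise $x_j$. The inequality $(y_{i^*}-y_i)(x_{j^*}-x_j)\ge0$ rearranges to
$\lambda_{ij}\lambda_{i^*j^*}\le\lambda_{ij^*}\lambda_{i^*j}$.
Summing over $i\in[n]$ and $j\in R$ gives $M_R\max\lambda_{ij}\le(\Delta+1)^2$. This proves (b).

Now assume (b). Multiplying the weights in $R$ by $s$, those in $L$ by $1/s$, and $x_0$ by $1/s^2$ preserves (\ref{weights}), so we can scale as stated. Both $\lambda_{ij}$ and $\sigma_{ij}$ have the order of $\lambda_{ij}/(1-\lambda_{ij})$. Hence $v_a\asymp d_a$, and
$$
d_i\asymp Nx_i\ \ (i\in L),\qquad d_j\asymp x_j\big(X_L+x_0(N-x_j)\big)\ \ (j\in R),\qquad t\asymp x_0\sum_{j\in R}x_j(N-x_j).
$$
If $x_j>N/2$ for some $j\in R$, these give $d_j\ge c(M_L+t)$, contrary to $\Delta=O(N)$. So $N-x_j\asymp N$ for all $j\in R$. Summing over $R$ gives $X_L+Nx_0\asymp N$, and the other assertions follow.\qed

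We use this scaling from now on. For $j\in R$, the quantities $\sigma_{jj}$ and $\beta_{jj}$ are defined from $\lambda_{jj}$ by the formulae of Section~\ref{s:results}. They appear only where written explicitly. Note that $\beta_{ij}=O(1/N)$.

Let $\phi_a(\theta)=\ex\, e^{\ii\theta(Y_a-d_a)}$. We have
\begin{equation}\label{modulus}
|1+\lambda(e^{\ii\theta}-1)|\le e^{-\lambda(1-\lambda)(1-\cos\theta)},\qquad\text{and so}\qquad|\phi_a(\theta)|\le e^{-v_a(1-\cos\theta)}.
\end{equation}
Hoeffding~\cite[Theorem 5]{H} proved that a sum of $m$ independent Bernoulli variables with integer mean $d$ equals $d$ with probability at least $\pr({\rm Bin}(m,d/m)=d)$. Adding summands that are always zero and letting $m\to\infty$, we get
\begin{equation}\label{hoeff}
q_a\ge e^{-d_a}d_a^{d_a}/d_a!\ge c\,d_a^{-1/2}.
\end{equation}
Define $\bar\lambda_0$ like $\bar\lambda_i$, summing over the pure pairs. For a function $f$, let
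$$
m_a(f)=-\frac{2\bar\lambda_ax_af'(x_a)+x_a^2f''(x_a)}{2v_a}.
$$
The next lemma gives the contribution of a single vertex. Its error term is proportional to $x_a$, so it can be summed over all vertices however small their degrees are.

\begin{lemma}\label{l:one}
Fix a sufficiently small $\eta>0$. Let $\mathcal N=N$ if $a\ge1$ and $\mathcal N=N^2$ if $a=0$. There is $c_\eta>0$ such that, if $f$ is analytic with $|f|\le\Lambda$ on $|z-x_a|\le2\eta$ and $1\le\Lambda\le c_\eta\mathcal N$, then with $z=x_ae^{\ii\theta}$,
$$
\frac1{2\pi}\int_{|z-x_a|\le\eta}\phi_a(\theta)e^{f(z)-f(x_a)}\,d\theta
=q_a\exp\Big(m_a(f)-\frac{x_a^2f'(x_a)^2}{2v_a}+O_\eta\Big(\frac{x_a\Lambda^3}{\mathcal N^2}\Big)\Big).
$$
Moreover $q_a=(2\pi v_a)^{-1/2}(1+O(d_a^{-1/2}))$.
\end{lemma}
\proof We drop the index $a$ and allow constants to depend on $\eta$. Put $u=e^{\ii\theta}-1$ and $\Upsilon=f(z)-f(x)$. Let $\lambda_j$ and $\sigma_j$ be the means and variances of the Bernoulli summands of $Y$. Then $\lambda_j=O(x)$ and $v\asymp d\asymp x\mathcal N$. Since $\eta$ is small, $|\lambda_ju|\le1/2$ when $|z-x|\le2\eta$.

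Let $\langle\cdot\rangle$ denote integration over the arc against $\phi\,d\theta$, normalised so that $\langle1\rangle=1$. If the arc is not the whole circle, then $x\ge\eta/2$, and $|\phi|\le e^{-c\mathcal N}$ at and beyond its ends. So the normalising constant is $2\pi q(1+O(x/\mathcal N^2))$. By (\ref{modulus}) and (\ref{hoeff}), the integral of $|u|^k$ against the modulus of the normalised measure is $O(d^{-k/2})$ for fixed $k\ge0$.

We first show that $\langle e^\Upsilon\rangle\ne0$ if $|f|\le c'\mathcal N$ and $c'$ is small. In this case $\Upsilon=O(c'd)$. On a fixed complex disc about $\theta=0$ we can write $\phi e^\Upsilon=e^{dh(\theta)}$, where $h$ is analytic and $h(\theta)=-v\theta^2/2d+O(|\theta|^3+c')$. So $h$ has a critical point $\theta_*=O(c')$, with $h(\theta_*)=O(c')$ and $h''(\theta_*)=-v/d+O(c')$. Translate a short segment $[-\theta_1,\theta_1]$, with $\theta_1$ independent of $c'$, so that it is centred at $\theta_*$. On the rest of the contour the integrand is at most $e^{-cd+O(c'd)}$ in modulus, with $c$ independent of $c'$. By Laplace's method the unnormalised integral is
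$$
e^{dh(\theta_*)}\big(-dh''(\theta_*)/2\pi\big)^{-1/2}\big(1+O(d^{-1/2})\big).
$$
This is nonzero when $d$ exceeds a constant $d_*$ independent of $c'$, and for $f=0$ it gives the estimate of $q$. For $d\le d_*$, decreasing $c'$ ensures that $|\langle e^\Upsilon\rangle-1|\le1/2$.

Thus $\log\langle e^{s\Upsilon}\rangle$ is analytic for $|s|\le c'\mathcal N/\Lambda$, and its real part is at most $Cd$. With $c_\eta=c'/4$, the Borel--Carath\'eodory inequality gives
\begin{equation}\label{cumulant}
\log\langle e^\Upsilon\rangle=\langle\Upsilon\rangle+\tfrac12\big(\langle\Upsilon^2\rangle-\langle\Upsilon\rangle^2\big)+O(d\Lambda^3/\mathcal N^3).
\end{equation}

To find the moments, integrate the derivative of $\phi u^k$. Up to a boundary term, which is $O(e^{-c\mathcal N})$ and vanishes unless $x\ge\eta/2$, we get
$$
k\langle u^{k-1}+u^k\rangle+\sum_j\sigma_j\Big\langle\frac{u^{k+1}}{1+\lambda_ju}\Big\rangle=0.
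$$
Taking $k=0,2,1,0$ in turn and expanding the denominators gives
$$
\langle u\rangle=O\Big(\frac xd\Big),\quad \langle u^3\rangle=O\Big(\frac1{d^2}\Big),\quad \langle u^2\rangle=-\frac1v+O\Big(\frac x{d^2}\Big),\quad \langle u\rangle=-\frac{\bar\lambda}v+O\Big(\frac{x^2}{d^2}\Big).
$$
Now expand $\Upsilon$ and $\Upsilon^2$ to third order in $z-x=xu$. We obtain $\langle\Upsilon\rangle=m(f)+O(x\Lambda/\mathcal N^2)$ and $\langle\Upsilon^2\rangle=-x^2f'(x)^2/v+O(x\Lambda^2/\mathcal N^2)$. Since $m(f)=O(x\Lambda/\mathcal N)$, the lemma follows from (\ref{cumulant}).\qed

Let $\omega_{ij}$ be $1$ for a mixed pair, $z_0$ for a pure pair, and $0$ otherwise, and let
$$
F(z)=\prod_{i<j}(1+\omega_{ij}z_iz_j),\qquad z^{\dv}=\prod_{a=0}^nz_a^{d_a}.
$$
Let $\T$ be the torus $z_a=x_ae^{\ii\theta_a}$. Integrals over tori are with respect to Haar probability measure. Then
$$
g:=g(L,R,\dv)=\int_\T F(z)z^{-\dv},\qquad F(x)x^{-\dv}=\Pi.
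$$
Taking absolute values in this integral can lose a factor $e^{cN^2}$. We reduce the loss to $e^{o(N^2)}$ by treating the sum of the small variables in each part as a new variable.

Call $i\in[n]$ {\em light} if $x_i\le N^{-1/2}$. Define a second torus $\hat\T$ as follows. A light variable lies on $|z_i|=N^{1/8}x_i$, and every other $z_a$ lies on $|z_a|=x_a$. For each part $V\in\{L,R\}$ that has light vertices there is one more variable $P_V$, whose modulus is the total weight of those vertices. The {\em restriction} of a function on $\hat\T$ is obtained by substituting for $P_V$ the sum of the light variables of $V$. A {\em rotation} multiplies the variables belonging to $L$ by $e^{\ii\vartheta}$, those belonging to $R$ by $e^{-\ii\vartheta}$, and $z_0$ by $e^{2\ii\vartheta}$.

\begin{lemma}\label{l:merge}
There is a rotation invariant function $\varkappa$ on $\hat\T$, with $|\varkappa|\le e^{o(N^2)}g_0/F(x)$, that has the following property. If $\hat U$ is bounded and measurable, is analytic in the light variables and the $P_V$ on the corresponding closed polydisc, and has restriction $U$, then
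$\int_{\hat\T}\hat U\varkappa=\int_\T Uz^{-\dv}$.
\end{lemma}
\proof Consider the light vertices of one part, with total degree $D$ and total weight $X$. Write $[D]_k$ for the falling factorial. The coefficient of $\prod z_i^{d_i}$ in $(\sum z_i)^{D-|k|}\prod z_i^{k_i}$ is $(D-|k|)!/\prod(d_i-k_i)!$. So we can take $\varkappa$ to be the product of the factors $z_a^{-d_a}$ for the other indices and, for each part, the factor
\begin{equation}\label{kernel}
\frac{D!}{\prod d_i!}\,P^{-D}\sum_{0\le k_i\le d_i}\frac{\prod[d_i]_{k_i}}{[D]_{|k|}}\prod\Big(\frac P{z_i}\Big)^{k_i}.
\end{equation}
This factor is homogeneous of degree $-D$. Since $M_R=M_L+2t$, the function $\varkappa$ is rotation invariant.

We have $[D]_k\ge(D/e)^k$ and $d_iX/D=O(x_i)$. So the sum in (\ref{kernel}) is at most $(1+CN^{-1/8})^n=e^{o(N^2)}$ in modulus. By (\ref{hoeff}) and Jensen's inequality,
$$
\prod q_ix_i^{-d_i}\ge\frac{e^{-D}\prod(d_i/x_i)^{d_i}}{\prod d_i!}\ge\frac{(D/eX)^D}{\prod d_i!}\ge\frac{c}{\sqrt D}\cdot\frac{D!\,X^{-D}}{\prod d_i!}.
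$$
Only $O(N^{3/2})$ indices are not light, and by (\ref{hoeff}) the product of their $q_a$ is $e^{-o(N^2)}$. Hence $|\varkappa|\le e^{o(N^2)}x^{-\dv}\prod_aq_a$, as required.\qed

\section{Separating the vertices}\label{s:field}

We first write the interaction between the vertices as a quadratic form. Let $I_0=[0,C]$ contain $1$ and all the weights. The function $\log(1+\omega zw)$ is analytic and bounded when $\omega$, $z$ and $w$ lie in a fixed complex neighbourhood of $I_0$. Expand it in the Chebyshev polynomials $T_k(z)T_l(w)$ of $I_0$. The coefficients are $O(\tau^{3(k+l)})$ for a constant $\tau<1$. Put $\varphi_k=\tau^{2k}(T_k-T_k(0))$ and $\varphi=(\varphi_k)_{k\ge1}$. The function vanishes when $zw=0$. So for a small constant $\eta$, and $\omega,z,w$ within $3\eta$ of $I_0$,
\begin{equation}\label{expansion}
\log(1+\omega zw)=\varphi(z)^TA(\omega)\varphi(w),\qquad|\varphi_k(z)|\le C\tau^k,\qquad|A_{kl}(\omega)|\le C\tau^{k+l}.
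\end{equation}
Here $A(\omega)$ is symmetric, analytic in $\omega$, and real for real $\omega$. Also $z={\bf e}^T\varphi(z)$ for a fixed vector ${\bf e}$ with one nonzero entry. We fix $\eta$ so small that Lemma~\ref{l:one} applies, and that $|\omega zw|\le1/2$ whenever $|z|\le3\eta$ and $|\omega|,|w|\le\max I_0$.

At a point of $\T$, put
$$
p_L=\sum_{i\in L}z_i,\qquad p=\sum_{j\in R}z_j,\qquad \D=\sum_av_a(1-\cos\theta_a).
$$
Call $i\in[n]$ {\em bad} if $|z_i-x_i|>\eta$. Let $B$ be the set of bad vertices and let $b=|B|$. A bad vertex has $x_i>\eta/2$ and $v_i(1-\cos\theta_i)\ge c_1N$, where $c_1>0$ is a constant. Thus
\begin{equation}\label{Dbounds}
b\le C\D/N,\qquad \sum_i|z_i-x_i|+N|z_0-x_0|\le C\sqrt\D,\qquad \D\le CN^2.
\end{equation}

We work with vectors in $\ell_2$ that have one coordinate numbered $0$ and two blocks of coordinates $k\ge1$, one for each part. Let $\varphi^i(z)$ be $\varphi(z)$ placed in the block of $i$, and let $\varphi^0(z)$ have $Nz$ in coordinate $0$. Define
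$$
\Phi=(\Phi_0,\Phi_L,\Phi_R)=\sum_{a\notin B}\big(\varphi^a(z_a)-\varphi^a(x_a)\big),\qquad w_a=x_a(\varphi^a)'(x_a),\qquad K=\sum_a\frac{w_aw_a^T}{v_a}.
$$
Then $\tr K=O(1)$. Let $\|\Phi\|$ be the supremum of $\tau^{-k}|\Phi_k|$ over all coordinates. It dominates the $\ell_2$ norm up to a constant, and
\begin{equation}\label{Phibounds}
\|\Phi\|\le C\sqrt\D,\qquad\Big\|\Phi-\ii\sum_{a\notin B}w_a\sin\theta_a\Big\|\le C\D/N.
\end{equation}
For $|z_0-x_0|\le\eta$, define a bounded symmetric operator $J(z_0)$, analytic in $z_0$, by
\begin{equation}\label{Jdef}
\begin{split}
\tfrac12\Phi^TJ(z_0)\Phi={}&\Phi_L^TA(1)\Phi_R+\tfrac12\Phi_R^TA(z_0)\Phi_R\\
&+\Phi_0\,\Phi_R^T\,\frac{A(z_0)-A(x_0)}{N(z_0-x_0)}\sum_{j\in R}\varphi(x_j)+\tfrac12({\bf e}^T\Phi_R)^2.
\end{split}
\end{equation}
The last term will serve to break the rotation symmetry. Write $J=J(x_0)$, and define $\Psi$ by
$$
F(z)e^{(p-N)^2/2}=\Psi(z)\exp\big(\tfrac12\Phi^TJ(z_0)\Phi\big).
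$$
Let $\psi_i=0$ for $i\in L$, and $\psi_j(z)=\log(1+x_0x_jz)-\frac12\log(1+z_0z^2)$ for $j\in R$. Then $\psi_j'(x_j)=O(|z_0-x_0|)$.

\begin{lemma}\label{l:product}
For $|z_0-x_0|\le\eta$,
\begin{equation}\label{product}
\Psi(z)z^{-\dv}=\Pi\,\phi_0(\theta_0)\,\Gamma\prod_{i\notin B}\phi_i(\theta_i)e^{\psi_i(z_i)-\psi_i(x_i)}\Gamma_i(z_i),
\end{equation}
where $\Gamma$ and the functions $\Gamma_i$ depend only on $z_0$ and the bad variables, and equal $1$ if $B=\emptyset$. We have $|\Gamma|\le e^{Cb^2}$ and
\begin{equation}\label{Gamma}
\log|\Gamma_i(z_i)|\le-s_i+a_i\sin\theta_i+Cbx_i\big(|z_0-x_0|+1-\cos\theta_i\big),
\end{equation}
where $s_i=\sum_{j\in B}\sigma_{ij}(1-\cos\theta_j)$, and $a_i=O(bx_i)$ does not depend on $\theta_i$. If $x_i\le\eta/2$, then $\log\Gamma_i$ is analytic and $O(b)$ on $|z-x_i|\le2\eta$. Consequently
\begin{equation}\label{Psibound}
|\Psi(z)|\le F(x)\exp\big(-\D+Cb\sqrt\D+CN\big).
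\end{equation}
\end{lemma}
\proof Suppose first that $B=\emptyset$. Apply (\ref{expansion}) to each factor of $F$ and expand about $z_i=x_i$, holding $z_0$ fixed. The constant term gives $\Pi\phi_0$. The linear terms, with $A(x_0)$ in place of $A(z_0)$, give the $\phi_i$. The terms with $j=k$, which we add and subtract to complete the sum over pure pairs $jk$, give the $\psi_j$. What remains is (\ref{Jdef}).

In general, apply this to the point obtained by replacing each bad $z_j$ with $x_j$. With $y=\sum_{j\in B\cap R}(z_j-x_j)$, we obtain (\ref{product}) with
$$
\Gamma_i(z)=e^{y(z-x_i)1_{i\in R}}\prod_{j\in B}\frac{1+\omega_{ij}zz_j}{1+\omega_{ij}zx_j},\qquad
\Gamma=e^{y^2/2}\prod_{j\in B}e^{-\ii d_j\theta_j}\prod_{\{j,k\}\subseteq B}\frac{1+\omega_{jk}z_jz_k}{1+\omega_{jk}x_jx_k}.
$$
The bound on $\Gamma$ and the assertion for $x_i\le\eta/2$ are now clear. Replacing $z_0$ with $x_0$ in a factor of $\Gamma_i$ changes its numerator and denominator by $O(x_i|z_0-x_0|)$. After this replacement, the logarithm of the modulus of the denominator is within $O(x_i(1-\cos\theta_i))$ of its value at $\theta_i=0$. For the numerator we use (\ref{modulus}) and
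$$
1-\cos(\theta_i+\theta_j)\ge(1-\cos\theta_j)-(1-\cos\theta_i)+\sin\theta_i\sin\theta_j.
$$
This proves (\ref{Gamma}). Finally,
\begin{equation}\label{ssum}
\sum_{i\notin B}s_i=\sum_{j\in B}v_j(1-\cos\theta_j)+O(b^2),
\end{equation}
and so (\ref{Psibound}) follows from (\ref{modulus}) and (\ref{Dbounds}).\qed

To construct the field we need a spectral gap. For real $\theta_a$, put $W=\sum_a\theta_aw_a$. Let $\theta_{ij}=\theta_i+\theta_j$ for a mixed pair and $\theta_{ij}=\theta_i+\theta_j+\theta_0$ for a pure pair. Differentiating (\ref{expansion}) shows that
\begin{equation}\label{quadratic}
\sum_av_a\theta_a^2+W^TJW=\mathcal Q(\theta)+\Big(\sum_{j\in R}x_j\theta_j\Big)^2+\mathcal R(\theta),
\end{equation}
where
$$
\mathcal Q(\theta)=\sum_{i<j}\sigma_{ij}\theta_{ij}^2,\qquad\mathcal R(\theta)=\sum_{j\in R}\sigma_{jj}(\theta_j^2+2\theta_0\theta_j).
$$
In the coordinates $\sqrt{v_a}\,\theta_a$, the form $\mathcal R$ has operator norm $O(1/N)$ and squared Hilbert--Schmidt norm $O(1/N)$, by Lemma~\ref{l:weights}.

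\begin{lemma}\label{l:gap}
For a constant $\kappa\in(0,1)$, the form (\ref{quadratic}) is at least $\kappa\sum v_a\theta_a^2$. With $\alpha=1-\kappa/2$, there is a positive definite operator $J_-$ of norm $O(1)$ such that $J+J_-\ge cI$ and $W^TJ_-W\le\alpha\sum v_a\theta_a^2$ for all real $\theta$.
\end{lemma}
\proof Let $\bar\theta$ and $s^2$ be the mean and variance of $(\theta_j)_{j\in R}$ under the probabilities $x_j/N$. Replace $\sigma_{ij}$ in $\mathcal Q$ by $x_ix_j$ or $x_0x_ix_j$, which changes $\mathcal Q$ by a bounded factor. Then add the terms $\frac12x_0x_j^2(2\theta_j+\theta_0)^2$ for $j\in R$, whose sum is $O(1/N)\sum v_a\theta_a^2$. The result is
$$
N(X_L+Nx_0)s^2+N\sum_{i\in L}x_i(\theta_i+\bar\theta)^2+\tfrac12N^2x_0(2\bar\theta+\theta_0)^2.
$$
The middle term of (\ref{quadratic}) is $N^2\bar\theta^2$. By Lemma~\ref{l:weights}, these together are at least $c\sum v_a\theta_a^2$. This proves the first assertion.

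It follows that $K^{1/2}JK^{1/2}\ge-(1-\kappa)I$. Let $K_1=K+\kappa'I$. If the constant $\kappa'>0$ is small enough, then $K_1^{1/2}JK_1^{1/2}\ge-(1-3\kappa/4)I$. Take $J_-=\alpha K_1^{-1}$. Then $J+J_-\ge(\kappa/4)K_1^{-1}$, and the last assertion holds because $K\le K_1$.\qed

For $z_0$ in a fixed disc about $x_0$, the operator $J(z_0)+J_-$ has a symmetric principal square root, analytic in $z_0$. Let $Z_1$ and $Z_2$ be independent sequences of independent standard normal variables, and define the field
$$
\zeta(z_0)=(J(z_0)+J_-)^{1/2}Z_1+\ii J_-^{1/2}Z_2,\qquad\zeta=\zeta(x_0),\qquad\xi=\Im\zeta=J_-^{1/2}Z_2.
$$
For every complex vector $\Phi$ with $\|\Phi\|<\infty$,
\begin{equation}\label{HS}
\ex\,e^{\zeta(z_0)^T\Phi}=\exp\big(\tfrac12\Phi^TJ(z_0)\Phi\big).
\end{equation}
Let $\zeta_{k,l}$ be the coefficient of $(z_0-x_0)^l$ in a coordinate numbered $k$ of $\zeta(z_0)$. Put
$$
\Lambda=1+\sum_{k,l}\tau^k\eps_0^l|\zeta_{k,l}|,
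$$
where the sum includes both blocks and $\eps_0$ is a small constant. Then $\Lambda-1$ is a combination, with summable positive coefficients, of moduli of Gaussian variables of bounded variance. Hence $\ex\,e^{c\Lambda^2}=O(1)$ by Jensen's inequality. For $|z_0-x_0|\le\eps_0$ and every $\Phi$,
\begin{equation}\label{Lambda}
|\zeta(z_0)^T\Phi|\le\Lambda\|\Phi\|,\qquad|(\zeta(z_0)-\zeta)^T\Phi|\le C|z_0-x_0|\Lambda\|\Phi\|.
\end{equation}
Fix $h>1$ with $h\alpha<1$. The operator $J_-^{1/2}KJ_-^{1/2}$ has norm at most $\alpha$ and bounded trace. So by H\"older's inequality there is a constant $c_0>0$ for which
\begin{equation}\label{majorant}
\mathcal M=\exp\big(\tfrac h2\xi^TK\xi+c_0\Lambda^2\big)\qquad\text{satisfies}\qquad\ex\mathcal M=O(1).
\end{equation}

We now fix a sufficiently small constant $\eps>0$, and then a constant $\eps_1\in(0,\eps)$ that is sufficiently small in terms of $\eps$. Constants written $C$ do not depend on $\eps$ or $\eps_1$. Constants written $c$, and those in the final error terms, may do so. Let $\mathcal A$ be the event $\Lambda\le\eps_1N$, and let $\mathcal V$ be the region where $b\le\eps N$ and $|z_0-x_0|\le\eps$.

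\begin{lemma}\label{l:local}
There is a number $\gamma=(1+O(1/N))/(\sqrt{2\pi}N)$ such that
$$
\gamma g=\ex\Big(1_{\mathcal A}\int_{\mathcal V}\Psi(z)\,e^{\zeta(z_0)^T\Phi}z^{-\dv}\Big)+O(g_0e^{-cN^2}).
$$
\end{lemma}
\proof We pass to $\hat\T$. To a point of $\hat\T$ associate the point $\tilde z\in\T$ in which each light vertex $i$ of a part $V$ has $\tilde z_i=x_iP_V/|P_V|$ and the other variables are unchanged. Let $\tilde p_L$ and $\tilde p$ be the values of $p_L$ and $p$ at $\tilde z$. They are linear in the $P_V$ and the variables that are not light. Define
$$
\hat F=F(z)\exp\big(\tilde p_L\tilde p-p_Lp+\tfrac12z_0(\tilde p^2-p^2)\big).
$$
Obtain $\hat\Phi$ from $\Phi$ by adding $(P_V-\sum z_i)\varphi'(0)$ to the block of $V$, where the sum is over the light vertices of $V$. Let $\hat\Psi=\hat F\exp(\frac12(\tilde p-N)^2-\frac12\hat\Phi^TJ(z_0)\hat\Phi)$. These functions are analytic as required in Lemma~\ref{l:merge}, and their restrictions are $F$, $\Phi$ and $\Psi$.

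By construction, the terms of first order in the light variables have been replaced by terms in the $P_V$. On $\hat\T$ we have $\sum_i|z_i|^2=O(N)$, and the light vertices contribute $O(N^{3/4})$ to this sum. Hence
\begin{equation}\label{transfer}
\hat F=F(\tilde z)e^{O(N^{7/4})},\qquad\|\hat\Phi-\Phi(\tilde z)\|=O(N^{3/4}),\qquad\hat\Psi=\Psi(\tilde z)e^{O(N^{7/4})}.
\end{equation}
For the rest of the proof, $p_L$, $p$, $b$ and $\D$ are evaluated at $\tilde z$. A quantity is {\em negligible} if it is $O(g_0e^{-cN^2})$.

\smallskip
\noindent{\em Step 1: breaking the symmetry.}
By Lemma~\ref{l:merge}, (\ref{modulus}) and (\ref{transfer}), we have $g=\int\hat F\varkappa$ and
$$
|\hat F\varkappa|\le g_0e^{-c\mathcal E+o(N^2)},\qquad\text{where}\quad\mathcal E=\Re(X_LN-p_Lp)+\Re(x_0N^2-z_0p^2).
$$
Here $\mathcal E\ge(X_L+Nx_0)(N-|p|)\ge cN(N-|p|)$. So for any small constant $c_2>0$, the integral outside $\mathcal T=\{|p|\ge(1-c_2)N\}$ is negligible. The set $\mathcal T$ and the functions $\hat F\varkappa$ and $\mathcal E$ are rotation invariant.

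Let $\vartheta=\arg p$. If $\vartheta=0$, then
$$
\mathcal E=(X_L+x_0(N+p))(N-p)+p\Re(X_L-p_L)+p^2\Re(x_0-z_0),
$$
which is at least $c\D$ on $\mathcal T$. Rotating, we get $\D\le C(\mathcal E+N^2\vartheta^2)$ throughout $\mathcal T$. For $|\vartheta|\le\pi/4$,
\begin{equation}\label{gauge}
\Re(p-N)^2\le2(N-|p|)^2-|p|^2(1-\cos\vartheta).
\end{equation}

Put $\chi=e^{(p-N)^2/2}1_{|\vartheta|\le\pi/4}$. The average of $\chi$ over rotations is
$(2\pi\ii)^{-1}\int e^{(w-N)^2/2}\,dw/w$, taken along an arc of radius $|p|$. Move the arc to radius $N$, using (\ref{gauge}) on the two radial segments. On $\mathcal T$, the average is then seen to be $\gamma+O(e^{-cN^2})$, where $\gamma$ is its value for $|p|=N$. Laplace's method gives the stated estimate of $\gamma$. So $\gamma g$ differs negligibly from $\int_{\mathcal T}\hat F\varkappa\chi$.

On $\mathcal T$ we have $(N-|p|)^2\le Cc_2\mathcal E$. If $c_2$ is small, then (\ref{gauge}) gives $|\hat F\varkappa\chi|\le g_0e^{-c\D+o(N^2)}$ there. Let $\mathcal U=\{\D\le\eps_2N^2\}$, with $\eps_2>0$ a constant small enough that $\mathcal U\subseteq\mathcal V\cap\mathcal T\cap\{|\vartheta|\le\pi/4\}$. By (\ref{HS}), up to a negligible error,
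\begin{equation}\label{step1}
\gamma g=\int_{\mathcal U}\varkappa\hat\Psi\;\ex\,e^{\zeta(z_0)^T\hat\Phi}.
\end{equation}

\smallskip
\noindent{\em Step 2: truncating the field.}
Consider a point of $\mathcal V$. By (\ref{Dbounds}), (\ref{Phibounds}), (\ref{transfer}) and Lemma~\ref{l:gap}, the centred Gaussian variable $\Re(\zeta(z_0)^T\hat\Phi)$ has variance at most
$$
\alpha\sum_av_a\sin^2\theta_a+C\D^{3/2}/N+o(N^2),
$$
and the first term is at most $2\alpha\D$. Combine this with (\ref{Psibound}) and H\"older's inequality. For any event $\mathcal B$,
\begin{equation}\label{holder}
|\varkappa\hat\Psi|\;\ex\big(1_{\mathcal B}|e^{\zeta(z_0)^T\hat\Phi}|\big)\le g_0\,\pr(\mathcal B)^{1-1/h}\exp\big(-(1-h\alpha)\D+C\D^{3/2}/N+o(N^2)\big).
\end{equation}
Choose $c_3>0$, independent of $\eps$, so that $C\D^{3/2}/N\le(1-h\alpha)\D/2$ whenever $\D\le c_3N^2$. We may assume that $\eps_2\le c_3$. Since $\pr(\mathcal A)\ge1-e^{-cN^2}$, inserting $1_{\mathcal A}$ in (\ref{step1}) causes a negligible error.

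\smallskip
\noindent{\em Step 3: enlarging the region.}
We replace $\mathcal U$ by $\mathcal V$. The part with $\eps_2N^2<\D\le c_3N^2$ is negligible by (\ref{holder}). On the part with $\D>c_3N^2$, and on the event $\mathcal A$, the bounds (\ref{Psibound}) and (\ref{Lambda}) give
$$
|\varkappa\hat\Psi e^{\zeta(z_0)^T\hat\Phi}|\le g_0\exp\big(-\D+C\eps N\sqrt\D+o(N^2)\big).
$$
This is negligible because $\eps$ is small. The region $\mathcal V$ places no restriction on the light variables or the $P_V$. So Lemma~\ref{l:merge} takes us back to $\T$.\qed

\section{Synthesis}\label{s:synthesis}

Once the field, $z_0$ and the bad variables are fixed, the integral in Lemma~\ref{l:local} is a product over the remaining vertices. By (\ref{product}), vertex $i\notin B$ contributes
$$
I_i=\frac1{2\pi}\int_{|z-x_i|\le\eta}\phi_i(\theta)e^{f_i(z)-f_i(x_i)}\Gamma_i(z)\,d\theta,\qquad f_i=\zeta(z_0)^T\varphi^i+\psi_i,
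$$
where $|f_i|\le C\Lambda$. We evaluate these factors on the event $\mathcal A$.

We first record a bound for the remaining variable $z_0$. Let $\D_0=v_0(1-\cos\theta_0)$, so that $|\Phi_0|^2\le C\D_0$. Using (\ref{modulus}), (\ref{Lambda}) and
$$
|w_0^T\xi\sin\theta_0|\le\frac{h(w_0^T\xi)^2}{2v_0}+\frac{\D_0}h,
$$
we have, for any constant $C$ and sufficiently small $\eps$,
\begin{equation}\label{dominate}
|\phi_0(\theta_0)e^{\zeta_0(z_0)\Phi_0}|\exp\Big(\sum_{i=1}^n\frac{(w_i^T\xi)^2}{2v_i}+C\Lambda+C\eps(\Lambda^2+\D_0)\Big)=O\big(\mathcal Me^{-c(\Lambda^2+\D_0)}\big).
\end{equation}
The same holds with $\zeta_0$ in place of $\zeta_0(z_0)$. Also $\int e^{-c\D_0}d\theta_0=O(q_0)$, by (\ref{hoeff}).

\begin{lemma}\label{l:bad}
The points with $B\ne\emptyset$ contribute $O(g_0e^{-cN})$ to the expectation in Lemma~\ref{l:local}.
\end{lemma}
\proof Recall that $b,\Lambda\le\eps N$ and $|z_0-x_0|\le\eps$. If $x_i\le\eta/2$, apply Lemma~\ref{l:one} to $f_i+\log\Gamma_i$, and bound $\Gamma_i(x_i)$ by (\ref{Gamma}). Since $-\Re(y^2)\le(\Im y)^2$ for complex $y$, we get
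\begin{equation}\label{Ibound}
\log\frac{|I_i|}{q_i}\le-s_i+\frac{(w_i^T\xi)^2}{2v_i}+\frac{Cx_i}N\big(\Lambda+b+\eps\Lambda^2+\eps bN\big).
\end{equation}

If $x_i>\eta/2$, we take absolute values instead. By (\ref{modulus}) and (\ref{Gamma}), the integrand is at most
$\exp(-s_i+C\eps b-v'(1-\cos\theta)+a'\sin\theta)$ in modulus, where $v'=v_i-C(\Lambda+b)\asymp N$ and $|a'+w_i^T\xi|\le C(\eps\Lambda+b)$. Writing $v'\cos\theta+a'\sin\theta$ as a single cosine gives
$$
\frac1{2\pi}\int_{-\pi}^{\pi}e^{-v'(1-\cos\theta)+a'\sin\theta}d\theta\le(2\pi v')^{-1/2}\exp\Big(\frac{a'^2}{2v'}+\frac CN\Big).
$$
With the estimate of $q_i$ in Lemma~\ref{l:one}, we obtain (\ref{Ibound}) with an extra term $CN^{-1/2}$. There are $O(N)$ vertices of this second kind.

Sum over $i\notin B$ and use (\ref{ssum}), (\ref{dominate}) and (\ref{majorant}). A fixed set $B$ contributes at most
$$
O(g_0)\exp\big(-c_1bN+C\eps bN+Cb+C\sqrt N\big)\prod_{j\in B}q_j^{-1}.
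$$
There are at most $(CN)^b$ choices of $B$ with $|B|=b$, and $q_j^{-1}\le C\sqrt N$. The sum over $b\ge1$ is therefore $O(g_0e^{-cN})$.\qed

Let $m=\sum_{i=1}^nm_i(\varphi^i)$, where $m_i$ acts on each coordinate. Then $m$ is real and $\|m\|=O(1)$. Define
$$
\mathcal G=\exp\Big(\sum_{j\in R}\frac{\sigma_{jj}}{2v_j}\Big)\,\ex\exp\big(m^T\zeta-\tfrac12\zeta^TK\zeta\big).
$$
The expectation converges absolutely by (\ref{majorant}).

\begin{lemma}\label{l:good}
The points with $B=\emptyset$ contribute $g_0(\mathcal G+O(1/N))$.
\end{lemma}
\proof Apply Lemma~\ref{l:one} to every $I_i$. We have $\sum x_i=O(N)$, and for $j\in R$,
$$
m_j(\psi_j)=\frac{\sigma_{jj}}{2v_j}+O\Big(\frac{x_j|z_0-x_0|}N\Big).
$$
Using (\ref{Lambda}) to replace $\zeta(z_0)$ by $\zeta$, we obtain
$$
e^{\zeta_0(z_0)\Phi_0}\prod_{i=1}^n\frac{I_i}{q_i}=\exp\Big(\zeta_0\Phi_0+m^T\zeta+\sum_{j\in R}\frac{\sigma_{jj}}{2v_j}-\sum_{i=1}^n\frac{(w_i^T\zeta)^2}{2v_i}+\mathcal Y\Big),
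$$
where
$$
|\mathcal Y|\le C(\Lambda^2+\D_0)(\Lambda+|\Phi_0|)/N\le C\eps(\Lambda^2+\D_0).
$$
Since $|e^{\mathcal Y}-1|\le|\mathcal Y|e^{|\mathcal Y|}$, it follows from (\ref{dominate}) and (\ref{majorant}) that deleting $\mathcal Y$ changes the contribution by $O(g_0/N)$.

Next apply Lemma~\ref{l:one} with $a=0$, radius $\eps$, and $f(z)=N\zeta_0(z-x_0)$. This is allowed because $\eps_1$ is small in terms of $\eps$. It gives
$$
\frac1{2\pi}\int_{|z_0-x_0|\le\eps}\phi_0(\theta_0)e^{\zeta_0\Phi_0}d\theta_0=q_0\exp\Big(-\frac{(w_0^T\zeta)^2}{2v_0}+O(\Lambda^3/N)\Big).
$$
On $\mathcal A$ the last error is $O(\eps_1\Lambda^2)$. So (\ref{majorant}) allows us to delete it, and then to remove the factor $1_{\mathcal A}$, at a further cost of $O(g_0/N)$.\qed

\noindent{\bf Proof of Theorem~\ref{t:main}.\ }
It remains to evaluate $\mathcal G$. Let the $\theta_a$ be independent centred normal variables with variances $1/v_a$, and put $W=\sum\theta_aw_a$ as before. The mean of $e^{\ii\zeta^TW}$ over $\theta$ is $e^{-\zeta^TK\zeta/2}$. By (\ref{HS}) and Fubini's theorem, which (\ref{majorant}) justifies,
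\begin{equation}\label{dual}
\ex\exp\big(m^T\zeta-\tfrac12\zeta^TK\zeta\big)=\ex_\theta\exp\big(\tfrac12(m+\ii W)^TJ(m+\ii W)\big).
\end{equation}
In the coordinates $\sqrt{v_a}\,\theta_a$, let $T$ be the matrix of $W^TJW$ and let $l$ be the vector of the linear form $m^TJW$. Then
\begin{equation}\label{Gdet}
\mathcal G=\det(I+T)^{-1/2}\exp\big(\tfrac12\tr\mathcal R+\tfrac12m^TJm-\tfrac12l^T(I+T)^{-1}l\big).
\end{equation}
The matrix $T$ has bounded trace norm, $I+T\ge\kappa I$ by Lemma~\ref{l:gap}, and $|l|=O(1)$. So $\mathcal G\asymp1$, and Lemmas~\ref{l:local}, \ref{l:bad} and~\ref{l:good} give
\begin{equation}\label{gG}
g=\big(1+O(1/N)\big)\sqrt{2\pi}\,Ng_0\,\mathcal G.
\end{equation}

Consider $\log(1+\omega_{ij}zw)$ with $z_0=x_0$. Applying $m_i$ in the variable $z$ gives $(\lambda^2/2-\bar\lambda_i\lambda)/v_i$, where $\lambda=\omega_{ij}x_iw/(1+\omega_{ij}x_iw)$. Applying $w\,\partial_w$ to this at $w=x_j$ gives $\sigma_{ij}\beta_{ij}$. Applying $m_j$ instead gives $\sigma_{ij}\beta_{ij}\beta_{ji}-\sigma_{ij}^2/(2v_iv_j)$. Put $\mu={\bf e}^Tm_R$. Since $\sum_{j\ne i}\sigma_{ij}\beta_{ij}=0$, we obtain
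\begin{align}
\tfrac12m^TJm&=\Theta+\tfrac12\mu^2+O(1/N),\label{const}\\
m^TJW&=\mathcal L(\theta)+\mu\sum_{j\in R}x_j\theta_j+\sum_{j\in R}\sigma_{jj}\beta_{jj}(\theta_j+\theta_0),\label{linear}
\end{align}
where $\mathcal L(\theta)=\sum_{i<j}\sigma_{ij}(\beta_{ij}+\beta_{ji})\theta_{ij}$. The error in (\ref{const}) comes from the terms with $i=j\in R$. The last sum in (\ref{linear}) changes $l$ by a vector of norm $O(1/N)$. The bounds on $\mathcal R$ and $T$ imply that $\tr((I+T)^{-1}\mathcal R)=\tr\mathcal R+O(1/N)$, and hence
$$
\det(I+T)^{-1/2}e^{\tr\mathcal R/2}=\big(1+O(1/N)\big)\det(I+T-\mathcal R)^{-1/2}.
$$
Replacing $T$ by $T-\mathcal R$ in the last term of (\ref{Gdet}) also costs $O(1/N)$. So by (\ref{quadratic}),
$$
\mathcal G=\big(1+O(1/N)\big)e^{\Theta}\int\exp\Big(-\tfrac12\mathcal Q(\theta)+\ii\mathcal L(\theta)+\tfrac12\Big(\mu+\ii\sum_{j\in R}x_j\theta_j\Big)^2\Big)\prod_a\sqrt{\frac{v_a}{2\pi}}\,d\theta_a.
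$$

Both $\mathcal Q$ and $\mathcal L$ are unchanged if we add $\vartheta$ to the $\theta_i$ in $L$, subtract $\vartheta$ from those in $R$, and add $2\vartheta$ to $\theta_0$. Integrating the remaining factor with respect to $\vartheta$ gives $\sqrt{2\pi}/N$. If $t\ge1$, we are left with the integral over $\theta_0=0$, with Jacobian $2$. On that hyperplane $\mathcal Q=\theta^TQ\theta$ and $\mathcal L=\ell^T\theta$. Therefore
$$
\mathcal G=\big(1+O(1/N)\big)\frac2N\sqrt{\frac{v_0v_1\cdots v_n}{\det Q}}\;e^{\Theta-\ell^TQ^{-1}\ell/2}.
$$
If $t=0$, we use the hyperplane $\theta_n=0$ instead, with Jacobian $1$, and obtain the same formula under the convention following (\ref{ghat}). Substituting in (\ref{gG}) proves the theorem.\qed

\noindent{\bf Proof of Corollary~\ref{c:sparse}.\ }
Let $\varepsilon=\Delta^2/M$. Then $x_i=O(\sqrt\varepsilon)$ for $i\in[n]$. By (\ref{weights}), up to factors $1+O(\varepsilon)$,
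$$
X_L=\rho N,\qquad x_0=1-\rho,\qquad v_i=Nx_i,\qquad v_0=x_0N^2/2.
$$
Also $\beta_{ij}=O(\sqrt\varepsilon/N)$ and $\mu=O(\sqrt\varepsilon)$. By (\ref{const}) and (\ref{linear}), the exponent in (\ref{Gdet}) is
$$
\frac{1-\rho}2-\frac\rho2-\frac{(1-\rho)^2}4+O(\varepsilon+1/N)=\frac14-\frac\rho2-\frac{\rho^2}4+O(\varepsilon+1/N).
$$
Expand $\sigma_{ij}$ in powers of $\omega_{ij}x_ix_j$, with $z_0=x_0$. For $k\ge2$, the $k$th power contributes $O(k(C\varepsilon)^{k-1})$ to $T$ in trace norm. Keeping only the first power leaves a matrix of rank at most $3$, and we find
$$
\det(I+T)=\det\begin{pmatrix}1&\sqrt\rho&0\\ \sqrt\rho&2+x_0&\sqrt{2x_0}\\0&\sqrt{2x_0}&1\end{pmatrix}+O(\varepsilon)=2-\rho-x_0+O(\varepsilon)=1+O(\varepsilon).
$$
The corollary now follows from (\ref{gG}).\qed

\begin{thebibliography}{99}
\small
\bibitem{BH} A. Barvinok and J.A. Hartigan, The number of graphs and a random graph with a given degree sequence, {\em Random Structures Algorithms} 42 (2013), 301--348.
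\bibitem{CP} E. Caizergues and \'E. de Panafieu, Exact enumeration of graphs and bipartite graphs with degree constraints, {\em Proceedings of EUROCOMB}, 2023.
\bibitem{EH} O. Evnin and W. Horinouchi, A Gaussian integral that counts regular graphs, arXiv:2403.04242.
\bibitem{GO} P. Gao and Y. Ohapkin, Subgraph probability of random graphs with specified degrees and applications to chromatic number and connectivity, arXiv:2007.02216.
\bibitem{GSW} P. Gao, Y. Su and N. Wormald, Induced subgraphs in sparse random graphs with given degree sequence, arXiv:1011.3810.
\bibitem{GW} P. Gao and N. Wormald, Enumeration of graphs with a heavy-tailed degree sequence, arXiv:1404.1250.
\bibitem{GHIM} C. Greenhill, M. Hasheminezhad, I. Iliffe and B.D. McKay, Asymptotic enumeration of constrained bipartite, directed and oriented graphs by degree sequence, arXiv:2601.04822.
\bibitem{GMW} C. Greenhill, B.D. McKay and X. Wang, Asymptotic enumeration of sparse 0-1 matrices with irregular row and column sums, {\em J. Combin. Theory Ser. A} 113 (2006), 291--324.
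\bibitem{H} W. Hoeffding, On the distribution of the number of successes in independent trials, {\em Ann. Math. Statist.} 27 (1956), 713--721.
\bibitem{IM} M. Isaev and B.D. McKay, Asymptotic enumeration of graph factors by cumulant expansion, arXiv:2508.18731.
\bibitem{K} T. Kawamoto, Entropy of microcanonical finite-graph ensembles, arXiv:2305.10996.
\bibitem{LMT} J. Larkin, B.D. McKay and F. Tian, Subgraphs in random graphs with specified degrees and forbidden edges, arXiv:2510.24276.
\bibitem{LW1} A. Liebenau and N. Wormald, Asymptotic enumeration of graphs by degree sequence, and the degree sequence of a random graph, {\em J. Eur. Math. Soc.} 26 (2024), 1--40.
\bibitem{LW2} A. Liebenau and N. Wormald, Asymptotic enumeration of digraphs and bipartite graphs by degree sequence, {\em Random Structures Algorithms} 62 (2023), 259--286.
\bibitem{M} B.D. McKay, Subgraphs of dense random graphs with specified degrees, arXiv:1002.3018.
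\bibitem{MW90} B.D. McKay and N.C. Wormald, Asymptotic enumeration by degree sequence of graphs of high degree, {\em European J. Combin.} 11 (1990), 565--580.
\bibitem{MW91} B.D. McKay and N.C. Wormald, Asymptotic enumeration by degree sequence of graphs with degrees $o(n^{1/2})$, {\em Combinatorica} 11 (1991), 369--382.
\bibitem{Me} B. Mehrdad, Graphs versus loopless digraphs with a given degree sequence, and convergence of uniformly random graphs at every density, arXiv:2611.02191.
\bibitem{MT} R. Mori and T. Tanaka, New generalizations of the Bethe approximation via asymptotic expansion, arXiv:1210.2592.
\bibitem{dP} \'E. de Panafieu, Asymptotic expansion of regular and connected regular graphs, arXiv:2408.12459.
\end{thebibliography}

\end{document}
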